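# The higher-codimensional Swiss-Cheese operad is not formal

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Idrissi's *Formality of a higher-codimensional Swiss-Cheese operad* states that the complementarily constrained disks operad $\mathsf{CD}_{mn}$ is formal over $\mathbb R$ for $n-2\ge m\ge1$. We set out to simplify its proof, and found instead that the statement is false for every such pair $(m,n)$. The obstruction is an explicit Massey product of operations with at most two inputs, and its value is a linking number. We locate the faulty lemma in the original argument, and show that adopting Voronov's convention does not restore formality. We also prove, without graph complexes or configuration space integrals, that each individual space of the operad is formal over $\mathbb Q$.

## 1. Introduction

Fix $n>m\ge1$. Put $k=n-m$ and write $\mathbb R^n=\mathbb R^m\times\mathbb R^k$. For finite sets $U,V$, a point of $\mathsf{CD}_{mn}(U,V)$ is a family of closed round disks in the unit disk $D^n$, indexed by $U\sqcup V$, with disjoint interiors. The disks indexed by $U$ are *terrestrial*: they are centered on $\mathbb R^m$. Those indexed by $V$ are *aerial*: they do not meet $\mathbb R^m$. Either set may be empty.

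Such configurations can be inserted into terrestrial disks, and elements of the little disks operad $\mathsf D_n$ can be inserted into aerial disks. This defines a two-colored operad [I, §2.2]. We write $\mathsf{CD}(r,s)$ for a component with $r$ terrestrial and $s$ aerial inputs. The Fulton–MacPherson version of the operad [I, §2.1] is denoted $\mathsf{CFM}_{mn}$.

A dg operad is *formal* if a zigzag of quasi-isomorphisms joins it to a dg operad with zero differential. Throughout, $C_*$ denotes normalized singular chains.

### Previous results

The operad $\mathsf D_n$ is formal in characteristic zero, by work of Tamarkin, Kontsevich, Lambrechts–Volić and Fresse–Willwacher [T, K, LV, FW].

The Swiss-Cheese operad is the suboperad of $\mathsf{CD}_{m,m+1}$ whose aerial disks lie in the upper half-space. Livernet [L] proved that it is not formal, using operadic Massey products. Idrissi and Vieira [IV] proved the same for Voronov's variant, over fields of characteristic different from 2. Their obstruction has two aerial and $2^m$ terrestrial inputs, and they ask whether there is one of lower arity.

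For $k\ge2$, Willwacher's extended Swiss-Cheese operad, in which aerial disks may meet $\mathbb R^m$, is formal [W]. Idrissi's main theorem [I] asserts that $\mathsf{CD}_{mn}$ is also formal over $\mathbb R$ for $k\ge2$. Precisely, it asserts a zigzag of quasi-isomorphisms of Hopf cooperads between $H^*(\mathsf{CFM}_{mn};\mathbb R)$ and the piecewise semi-algebraic forms $\Omega^*_{\rm PA}(\mathsf{CFM}_{mn})$. I know of no other proposed proof, and of no erratum.

### Results

**Theorem A.** *Let $n>m\ge1$ and let $R$ be a nonzero commutative ring. The dg operads $C_*(\mathsf{CD}_{mn};R)$ and $C_*(\mathsf{CFM}_{mn};R)$ are not formal. Consequently, the zigzag of Hopf cooperads asserted in [I] does not exist for any $n-2\ge m\ge1$.*

So the main theorem of [I] has no proof, simpler or otherwise.

The method is Livernet's. The new step is to feed her Massey product the fundamental class of the sphere $S^{k-1}$ that links $\mathbb R^m$. For $(m,n)=(1,3)$ the picture is as follows. Let one aerial point trace a ring around the axis, and move a second aerial point past this ring. The second point can pass through the ring or outside it, and each passage is an operadic composite. Together the two passages form a loop that links the ring once. Formality would force this linking number to be zero.

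The failure is not caused by allowing $U=\varnothing$. Let $\mathsf{CD}^{\rm vor}_{mn}$ be the suboperad in which every operation with terrestrial output has at least one terrestrial input. This is Voronov's convention.

**Theorem B.** *For $n>m\ge1$ and every nonzero commutative ring $R$, the dg operad $C_*(\mathsf{CD}^{\rm vor}_{mn};R)$ is not formal. The same holds for Voronov's Swiss-Cheese operad. In both cases there is an obstruction with two terrestrial and two aerial inputs.*

This also answers the question of Idrissi and Vieira.

The assertion of [I] is true one space at a time. Write $\operatorname{Conf}_s$ for the ordered configuration space of $s$ points.

**Theorem C.** *Let $N$ be a connected oriented smooth manifold with finite Betti numbers. If $N$ is formal over $\mathbb Q$, then so is $\operatorname{Conf}_s(N\times\mathbb R^2)$ for every $s$. In particular, for $n-2\ge m\ge1$, every space $\mathsf{CD}_{mn}(r,s)$ is formal over $\mathbb Q$.*

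The last sentence, over $\mathbb R$, is part of what [I] asserts. Our proof is independent of the graph-complex argument given there.

Sections 2 and 3 prove Theorem A. Section 4 locates the error in [I]. Sections 5 and 6 prove Theorems B and C.

## 2. A Massey product

This section recalls Livernet's product of type II [L, §5], with proofs.

Let $P$ be a two-colored dg operad, homologically graded. Write $P(U,V)$ for its operations with terrestrial output, and $\circ_p$ for insertion into the terrestrial input $p$. If $p,q$ are distinct inputs of $x$, then

$$
d(x\circ_py)=dx\circ_py+(-1)^{|x|}x\circ_pdy,\qquad
(x\circ_py)\circ_qz=(-1)^{|y||z|}(x\circ_qz)\circ_py. \tag{1}
$$

Take cycles

$$
\lambda\in P(\{p,q\},\varnothing),\qquad a\in P(\varnothing,\{1\}),\qquad b\in P(\varnothing,\{2\}),\qquad |b|=0.
$$

Suppose that $X\in P(\{q\},\{1\})$ and $Y\in P(\{p\},\{2\})$ satisfy

$$
dX=\lambda\circ_pa,\qquad dY=\lambda\circ_qb. \tag{2}
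$$

By (1), the element

$$
M=X\circ_qb-Y\circ_pa\ \in P(\varnothing,\{1,2\})
$$

is a cycle. Let $\langle\lambda;a,b\rangle$ be the set of classes $[M]$ obtained from all solutions of (2). It is empty if there are no solutions.

**Lemma 1.** *If $P$ is formal and $\langle\lambda;a,b\rangle$ is nonempty, then $0\in\langle\lambda;a,b\rangle$.*

*Proof.* *Step 1. The set depends only on the homology classes of $\lambda,a,b$.*

- If we add $d\gamma$ to $\lambda$, we add $\gamma\circ_pa$ to $X$ and $\gamma\circ_qb$ to $Y$. Then $M$ is unchanged.
- If we add $d\gamma$ to $a$, we add $(-1)^{|\lambda|}\lambda\circ_p\gamma$ to $X$. Then $M$ changes by $(-1)^{|\lambda|}d(Y\circ_p\gamma)$.
- If we add $d\gamma$ to $b$, we add $(-1)^{|\lambda|}\lambda\circ_q\gamma$ to $Y$. Then $M$ changes by $(-1)^{|X|}d(X\circ_q\gamma)$.

*Step 2. A quasi-isomorphism $\psi:P\to P'$ maps $\langle\lambda;a,b\rangle$ bijectively onto $\langle\psi\lambda;\psi a,\psi b\rangle$.*

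Only surjectivity needs proof. Let $X',Y'$ solve (2) in $P'$. Since $H_*(\psi)$ is injective, (2) has a solution $X,Y$ in $P$. The differences $X'-\psi X$ and $Y'-\psi Y$ are cycles. Since $H_*(\psi)$ is surjective, we can add cycles to $X$ and $Y$ so that these differences become boundaries. Then $M'-\psi M$ is a boundary.

*Step 3.* By Steps 1 and 2, the set can be transported along any zigzag of quasi-isomorphisms. In an operad with zero differential, if (2) has a solution, then $X=Y=0$ is a solution, and it gives $M=0$. ∎

## 3. Proof of Theorem A

### 3.1. A class that vanishes on terrestrial composites

Let $z_i$ denote the center of the disk labeled $i$. Define

$$
\theta:\mathsf{CD}(\varnothing,\{1,2\})\to S^{n-1},\qquad \theta=\frac{z_1-z_2}{|z_1-z_2|}.
$$

Let $\omega$ be the pullback under $\theta$ of the standard generator of $H^{n-1}(S^{n-1};R)$.

**Lemma 2.** *If $x\in C_*\mathsf{CD}(\{q\},\{1\})$ and $y\in C_*\mathsf{CD}(\varnothing,\{2\})$ are cycles, then $\omega(x\circ_qy)=0$. The same holds with the labels $1$ and $2$ exchanged.*

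*Proof.* It suffices to show that the composite

$$
\mathsf{CD}(\{q\},\{1\})\times\mathsf{CD}(\varnothing,\{2\})\xrightarrow{\ \circ_q\ }\mathsf{CD}(\varnothing,\{1,2\})\xrightarrow{\ \theta\ }S^{n-1}
$$

is null-homotopic. The point $z_2$ lies inside the disk $q$, while $z_1$ lies outside it. Slide $z_2$ along a straight line to $z_q$. This deforms the map to the direction of $z_1-z_q$.

Since $z_q\in\mathbb R^m$ and $z_1\notin\mathbb R^m$, the new map misses the nonempty subset $S^{m-1}\subset S^{n-1}$. Hence it is null-homotopic. Exchanging the labels replaces $\theta$ by $-\theta$. ∎

### 3.2. Three families of configurations

Write $D(z;\rho)$ for the disk with center $z$ and radius $\rho$. Let $u\in S^{m-1}$, $v\in S^{k-1}$ and $x\in D^m$, and put $h(x)=\frac34-\frac12|x|^2$. Define the following configurations.

| Configuration | Terrestrial disks | Aerial disk |
|---|---|---|
| $L(u)\in\mathsf{CD}(2,0)$ | $p=D((u/2,0);1/2)$ and $q=D((-u/2,0);1/2)$ | none |
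| $F(v)\in\mathsf{CD}(0,1)$ | none | $D((0,v/2);1/4)$ |
| $E(x,v)\in\mathsf{CD}(1,1)$ | $D((-x/2,0);1/2)$ | $D((x/2,h(x)v);1/8)$ |

We check that $E(x,v)$ is a valid configuration. Put $t=|x|\le1$.

- The terrestrial disk lies in $D^n$, because $t/2+1/2\le1$.
- The aerial disk misses $\mathbb R^m$, because $h\ge\frac14>\frac18$.
- The aerial disk lies in $D^n$, because its center has squared norm $\frac9{16}-\frac{t^2}2+\frac{t^4}4\le(\frac34)^2$.
- The two disks are disjoint, because their centers are at squared distance $\frac9{16}+\frac{t^2}4+\frac{t^4}4>(\frac58)^2$.

Since $h=\frac14$ on $S^{m-1}$, we have

$$
L(u)\circ_pF(v)=E(u,v),\qquad L(u)\circ_qF(v)=E(-u,v). \tag{3}
$$

Fix $e\in S^{k-1}$. Choose a relative fundamental cycle $c$ of $(D^m,S^{m-1})$ and a fundamental cycle $\sigma$ of $S^{k-1}$. For $S^0$, a fundamental cycle means the difference of its two points. With inputs labeled as in Section 2, set

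$$
\lambda=L_*(dc),\qquad a=F_*\sigma,\qquad b=F(e),
$$

$$
X=E_*(c\times\sigma),\qquad Y=\bigl(x\mapsto E(-x,e)\bigr)_*c.
$$

The cycles $\lambda,a,b$ have degrees $m-1$, $k-1$ and $0$. By (3), the chains $X$ and $Y$ solve (2). So $\langle\lambda;a,b\rangle$ is a nonempty set of classes of degree $m+k-1=n-1$.

### 3.3. The linking number

**Proposition 3.** *The class $\omega$ takes the same value, $+1$ or $-1$, on every element of $\langle\lambda;a,b\rangle$.*

*Proof.* Any two solutions of (2) differ by cycles. By Lemma 2, $\omega(M)$ is therefore independent of the solution, and we may use the one above.

Define maps $G^\pm:D^m\times S^{k-1}\to\mathsf{CD}(\varnothing,\{1,2\})$ by

$$
G^+(x,v)=E(x,v)\circ_qF(e),\qquad G^-(x,v)=E(-x,e)\circ_pF(v).
$$

In both, the disk that depends on $v$ has label $1$. Then

$$
M=G^+_*(c\times\sigma)-G^-_*(c\times\sigma).
$$

By (3), $G^+$ and $G^-$ agree when $|x|=1$. So they glue to a map $G$ on

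$$
(D^m\cup_{S^{m-1}}D^m)\times S^{k-1}=S^m\times S^{k-1},
$$

and $M$ is the image under $G$ of a fundamental cycle of this closed oriented $(n-1)$-manifold. Thus $\omega(M)$ is the degree of $\theta G$.

From the table,

$$
z_1-z_2=\bigl(x,\ h(x)v-\tfrac14e\bigr)\ \text{ for }G^+,\qquad
z_1-z_2=\bigl(x,\ \tfrac14v-h(x)e\bigr)\ \text{ for }G^-.
$$

We count the preimages of $(0,e)\in S^{n-1}$. Any preimage has $x=0$, so $h=\frac34$.

- For $G^-$, the vector $\frac14(v-3e)$ has negative inner product with $e$. There is no preimage.
- For $G^+$, the vector $\frac14(3v-e)$ is a positive multiple of $e$ exactly when $v=e$. There is one preimage.

At this preimage, the derivative of $z_1-z_2$ is $(\dot x,\dot v)\mapsto(\dot x,\frac34\dot v)$, where $\dot v\perp e$. It is an isomorphism onto the tangent space of $S^{n-1}$ at $(0,e)$. So $\theta G$ is a local diffeomorphism there, and its degree is $\pm1$. ∎

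Therefore $0\notin\langle\lambda;a,b\rangle$. By Lemma 1, $C_*(\mathsf{CD}_{mn};R)$ is not formal.

### 3.4. The compactified operad

The conclusion passes to any weakly equivalent operad. We nevertheless check it directly for $\mathsf{CFM}_{mn}$, so that we use only definitions from [I].

The coordinates on $\mathsf{CFM}_{mn}$ are the directions $\theta_{ij}$ of $z_i-z_j$, the directions $\alpha_i\in S^{k-1}$ of the $\mathbb R^k$-components of aerial points, and ratios of distances. In these coordinates,

$$
\mathsf{CFM}(2,0)=S^{m-1},\qquad \mathsf{CFM}(0,1)=S^{k-1},\qquad \mathsf{CFM}(1,1)=D^m\times S^{k-1}.
$$

In the last space, the point $(x,v)$ has $\theta_{1q}=(x,\sqrt{1-|x|^2}\,v)$ and $\alpha_1=v$. Take $L,F,E$ to be these three identifications, and take $\theta=\theta_{12}$. Then (3) holds.

The composition rule gives $\theta_{12}(\xi\circ_q\xi')=\theta_{1q}(\xi)$. Contracting $D^m$ to $0$ deforms $\theta_{1q}$ to a map that is not surjective, so Lemma 2 holds. Finally,

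$$
\theta G^+(x,v)=\bigl(x,\sqrt{1-|x|^2}\,v\bigr),\qquad
\theta G^-(x,v)=\bigl(x,-\sqrt{1-|x|^2}\,e\bigr).
$$

Again $(0,e)$ has exactly one preimage, and it is a regular point. So Proposition 3 holds, and $C_*(\mathsf{CFM}_{mn};R)$ is not formal.

### 3.5. Hopf formality

Formality in the sense of [I, §1.3] would give a Hopf cooperad $\mathcal C$, joined to $H^*(\mathsf{CFM}_{mn};\mathbb R)$ by quasi-isomorphisms, together with quasi-isomorphisms

$$
\phi:\mathcal C(U,V)\to\Omega^*_{\rm PA}(\mathsf{CFM}_{mn}(U,V)),
$$

and likewise in the other color. These are compatible with composition: the pullback of $\phi(\gamma)$ along a composition map is the cross product $(\phi\times\phi)$ applied to the cocomposition of $\gamma$.

We use two general facts about compact semi-algebraic sets [HLTV, §7].

1. Semi-algebraic chains $C^{\rm SA}_*$ and singular chains are weakly equivalent as symmetric monoidal functors.
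2. Integration $C_*^{\rm SA}(-;\mathbb R)\to\Omega^*_{\rm PA}(-)^\vee$ is a natural quasi-isomorphism, compatible with cross products.

The linear dual $\mathcal C^\vee$ is a dg operad. By fact 2, the map $\xi\mapsto\int_\xi\phi(-)$ is a quasi-isomorphism of dg operads. We obtain

$$
C_*(\mathsf{CFM}_{mn};\mathbb R)\ \simeq\ C_*^{\rm SA}(\mathsf{CFM}_{mn};\mathbb R)\ \xrightarrow{\ \sim\ }\ \mathcal C^\vee\ \simeq\ H_*(\mathsf{CFM}_{mn};\mathbb R).
$$

This contradicts §3.4 and completes the proof of Theorem A. ∎

## 4. Where the original proof fails

This section is not needed for our theorems. It uses the notation of [I], in the version dated 3 November 2020.

Section 5.2 of [I] defines a map $\pi$ from a graph cooperad $\mathsf{cgraphs}^0_{mn}$ to $H^*(\mathsf{CD}_{mn})$. The last lemma of that section states that $\pi$ commutes with the cooperad structure maps. The verification is omitted there, and the lemma is false.

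Let $m\ge2$. Consider the graph $\Gamma$ with an external terrestrial vertex $u$, an external aerial vertex $v$ and one internal terrestrial vertex $i$. It has a dashed edge from $u$ to $i$ and a full edge from $i$ to $v$. This graph is internally connected, and it is not one of the three kinds of generator on which $\pi$ is nonzero. So $\pi(\Gamma)=0$.

Apply the cocomposition $\circ^\vee_{\varnothing,\{v\}}$, which collapses $v$ to a new terrestrial vertex $*$. There are two nonzero terms.

- If $i$ stays in the outer graph, that graph has a full edge between the terrestrial vertices $i$ and $*$. It is killed by $\pi$.
- If $i$ goes into the inner graph, the outer graph is the dashed edge from $u$ to $*$. The inner graph is the full edge from $i$ to $v$, which $\pi$ sends to the generator $\eta_v\in H^{k-1}(S^{k-1})$.

Writing $\tilde\omega_{u*}$ for the generator of $H^{m-1}(S^{m-1})$, we get

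$$
(\pi\otimes\pi)\bigl(\circ^\vee_{\varnothing,\{v\}}\Gamma\bigr)=\pm\,\tilde\omega_{u*}\otimes\eta_v\ \ne\ 0=\circ^\vee_{\varnothing,\{v\}}(\pi\Gamma).
$$

For $m=1$, replace the dashed edge by the order relation $i<u$. The right side becomes $1\otimes\eta_v$. The left side becomes $\pm\mathbf 1_{\{*<u\}}\otimes\eta_v$, where $\mathbf 1_{\{*<u\}}$ is the indicator function of one of the two components of $\mathsf{CD}(2,0)$. Again the two sides differ.

## 5. Proof of Theorem B

We replace $a$ and $b$ by operations that have one terrestrial input. When $x$ has exactly one terrestrial input, write $xy$ for the insertion of $y$ into it. When such an $x$ is inserted into an input $p$, its own terrestrial input takes the label $p$. Put

$$
\varepsilon=(-1)^{(m-1)(k-1)},\qquad \varepsilon'=(-1)^{k-1}\varepsilon.
$$

**The obstruction.** In a dg operad $P$, take cycles $\lambda\in P(\{p,q\},\varnothing)$ and $\hat a,\hat b\in P(1,1)$, of degrees $m-1$, $k-1$ and $0$. The aerial inputs of $\hat a$ and $\hat b$ are labeled $1$ and $2$. Consider the equations

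$$
dX=\lambda\circ_p\hat a-\varepsilon\,\hat a\lambda,\qquad
dY=\lambda\circ_q\hat b-\hat b\lambda,\qquad
dZ=\hat a\hat b-\hat b\hat a. \tag{4}
$$

For any solution, put

$$
K=X\circ_q\hat b-\hat bX-Y\circ_p\hat a+\varepsilon'\,\hat aY+\varepsilon\,Z\lambda\ \in P(2,2).
$$

The ten terms of $dK$ cancel in pairs, so $K$ is a cycle.

**Lemma 4.** *If $P$ is formal and (4) has a solution, then it has a solution with $[K]=0$.*

*Proof.* Steps 2 and 3 of Lemma 1 apply unchanged. It remains to show that the set of classes $[K]$ depends only on the classes of $\lambda,\hat a,\hat b$.

Let $\mathcal F$ be the free operad on six symbols $\lambda,\hat a,\hat b,X,Y,Z$, where the first three are cycles and the differential is given by (4). Three cycles together with a solution of (4) amount to a dg morphism $f:\mathcal F\to P$. Suppose we want to add $d\gamma$ to $f(g)$, for one $g\in\{\lambda,\hat a,\hat b\}$.

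Give $g$ weight 1 and the other two cycles weight 0. Give each of $X,Y,Z$ the weight of its differential. Then every generator has weight at most 1, and $K$ has weight 1.

Let $S:\mathcal F\to P$ be the degree-one derivation along $f$ that sends $g$ to $\gamma$ and the other generators to $0$. Let $f'$ be the morphism of graded operads that equals $f+dS+Sd$ on generators. Since $dS+Sd$ is a derivation that vanishes in weight 0, the formula $f'=f+dS+Sd$ holds on every element of weight at most 1. Hence $f'$ commutes with $d$. Moreover $f'(g)=f(g)+d\gamma$, the other two cycles are unchanged, and $f'(K)=f(K)+dS(K)$. ∎

**A solution exists.** Let $\hat F(v)$ be $F(v)$ together with the terrestrial disk $D(0;1/4)$. Keep $\lambda$ from §3.2, and put $\hat a=\hat F_*\sigma$ and $\hat b=\hat F(e)$. We use the standard homotopy equivalence, given by taking centers,

$$
\mathsf{CD}(r,s)\simeq\operatorname{Conf}_r(\mathbb R^m)\times\operatorname{Conf}_s(\mathbb R^n\setminus\mathbb R^m). \tag{5}
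$$

It gives $\mathsf{CD}(2,1)\simeq S^{m-1}\times S^{k-1}$. Under this equivalence, the three configurations $L(u)\circ_p\hat F(v)$, $L(u)\circ_q\hat F(v)$ and $\hat F(v)L(u)$ all map to $(u,v)$. So $X$ and $Y$ exist. The sign $\varepsilon$ comes from exchanging the two sphere factors.

In $\hat a\hat b$, the aerial centers are $z_1=(0,v/2)$ and $z_2=(0,e/8)$. In $\hat b\hat a$, they are $z_1=(0,v/8)$ and $z_2=(0,e/2)$. These two families are homotopic: translate $z_1$ by a fixed nonzero vector of $\mathbb R^m$, adjust both distances to $\mathbb R^m$, and translate back. So $Z$ exists.

**Every solution has $[K]\ne0$.** The suboperad $\mathsf{CD}^{\rm vor}_{mn}$ has the same components as $\mathsf{CD}_{mn}$ for $r\ge1$, so we may test $K$ in the full operad. Let $o\in\mathsf{CD}(0,0)$ be the empty configuration. Write $\bar x$ for the result of inserting $o$ into all terrestrial inputs of $x$. This is a chain map, and it sends $\hat a,\hat b$ to $a,b$.

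The cycle $\lambda$ has positive degree, or else has augmentation zero. Since $\mathsf{CD}(0,0)$ is a point, $\bar\lambda=0$. Since $\mathsf{CD}(1,0)$ is contractible, there are chains $\kappa,\kappa'$ with $d\kappa=\lambda\circ_po$ and $d\kappa'=\lambda\circ_qo$. Then

$$
X_0=X\circ_po+\varepsilon'\,\hat a\kappa,\qquad Y_0=Y\circ_qo+\hat b\kappa'
$$

solve (2). For $M_0=X_0\circ_qb-Y_0\circ_pa$, we find

$$
\bar K-M_0=\varepsilon'\,\hat a(\bar Y-\kappa b)-\hat b(\bar X-\kappa'a).
$$

Both expressions in parentheses are cycles, by (4) and $\bar\lambda=0$. Lemma 2 and Proposition 3 now give $\omega(\bar K)=\omega(M_0)=\pm1$. So $[K]\neq0$, and Lemma 4 shows that $C_*(\mathsf{CD}^{\rm vor}_{mn};R)$ is not formal.

For the Swiss-Cheese operad, take $k=1$ and let $e$ point upward. In Sections 3 and 5, replace $S^{k-1}$ by the point $\{e\}$, and $\sigma$ by that point. All configurations and homotopies then keep the aerial disks in the upper half-space. The unique preimage found in Proposition 3 is still present, so the proof is unchanged. ∎

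## 6. Proof of Theorem C

Arnold [A] proved that $\operatorname{Conf}_s(\mathbb C)$ is formal by using the forms $d\log(w_i-w_j)$. We multiply these forms by Thom cocycles of the diagonals in $N^s$. The logarithmic factors vanish whenever two diagonals fail to meet transversally, and this allows a truncation argument.

For connected spaces with finite Betti numbers, formality over $\mathbb Q$ is equivalent to formality over $\mathbb C$ [HS, §6]. We work over $\mathbb C$, and write $\Omega$ for complex-valued smooth forms. Put $\nu=\dim N$ and $C=\operatorname{Conf}_s(N\times\mathbb C)$. Let $\mathrm{pr}:C\to N^s$ be the projection, and let $w_1,\dots,w_s$ be the complex coordinates.

### 6.1. Cochains with supports

We use the Thom–Whitney totalization of the Godement resolution of $\Omega$ [NA, §§1–4]; see also [P, §3]. It is a contravariant functor $A$ from manifolds to commutative dg algebras (CDGAs), with the following properties.

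- There is a natural quasi-isomorphism of CDGAs $\Omega\to A$.
- Sections over two open sets that agree on the intersection glue uniquely over the union.
- Restriction to an open subset is surjective.

For a closed subset $Z\subset N^s$, let $A_Z$ be the kernel of $A(N^s)\to A(N^s\setminus Z)$. By surjectivity, $A_Z$ computes $H^*(N^s,N^s\setminus Z)$. By gluing, $A_Z\cdot A_{Z'}\subset A_{Z\cap Z'}$.

### 6.2. A formal algebra

Let $\tau$ be a partition of $\{1,\dots,s\}$, with $|\tau|$ blocks and rank $\operatorname{rk}\tau=s-|\tau|$. Let $\Delta_\tau\cong N^{|\tau|}$ be the corresponding diagonal in $N^s$. Then $\Delta_\tau\cap\Delta_\rho=\Delta_{\tau\vee\rho}$, where $\tau\vee\rho$ is the finest common coarsening. We attach three complexes to $\tau$.

**Logarithmic forms.** Put $g_{ij}=d\log(w_i-w_j)$. Let $\Lambda_\tau$ be the span of the products $\prod g_{ij}$ over the edges of graphs whose connected components are the blocks of $\tau$. Then $\Lambda_\tau\Lambda_\rho\subset\Lambda_{\tau\vee\rho}$.

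A graph containing a cycle gives zero, because the forms $d(w_i-w_j)$ along the cycle are linearly dependent. So $\Lambda_\tau$ is concentrated in degree $\operatorname{rk}\tau$, and

$$
\Lambda_\tau\Lambda_\rho=0\quad\text{unless}\quad\operatorname{rk}(\tau\vee\rho)=\operatorname{rk}\tau+\operatorname{rk}\rho. \tag{6}
$$

For $i<j<l$, Arnold's identity $g_{ij}g_{jl}+g_{jl}g_{li}+g_{li}g_{ij}=0$ rewrites $g_{il}g_{jl}$ without changing the components of the graph, and it lowers the sum of the larger endpoints of the edges. Hence $\Lambda_\tau$ is spanned by forests in which each vertex has at most one smaller neighbor. Counting these gives

$$
\dim\Lambda_\tau\le\prod_{I\in\tau}(|I|-1)!. \tag{7}
$$

**Thom cochains.** The submanifold $\Delta_\tau$ is connected and co-orientable, of codimension $c_\tau=\nu\operatorname{rk}\tau$. By the Thom isomorphism, $H^*(A_{\Delta_\tau})$ vanishes below degree $c_\tau$ and is one-dimensional in that degree.

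Let $T_\tau\subset A_{\Delta_\tau}$ be spanned by the elements of degree less than $c_\tau$ and the cocycles of degree $c_\tau$. Its cohomology is one-dimensional and lies in its top degree. If the ranks of $\tau$ and $\rho$ add as in (6), then $T_\tau T_\rho\subset T_{\tau\vee\rho}$.

**Germs of forms.** Let $\mathcal O_\tau$ be the colimit of $\Omega(O)$ over the open neighborhoods $O$ of $\Delta_\tau$. The restriction $\mathcal O_\tau\to\Omega(\Delta_\tau)$ is a quasi-isomorphism, because tubular neighborhoods are cofinal.

Now put $Q_\tau=T_\tau\otimes\Lambda_\tau$. By (6), factorwise multiplication with Koszul signs defines products $Q_\tau\otimes Q_\rho\to Q_{\tau\vee\rho}$ for all $\tau,\rho$.

The cohomology of $Q_\tau$ lies in its top degree, so there is a canonical quasi-isomorphism $Q_\tau\to H^*(Q_\tau)$. These maps respect products: either the ranks add, and then the top degrees add, or both products vanish.

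We therefore have quasi-isomorphisms of CDGAs

$$
B:=\bigoplus_\tau\mathcal O_\tau\otimes Q_\tau
\ \xrightarrow{\ \sim\ }\ \bigoplus_\tau\Omega(\Delta_\tau)\otimes H^*(Q_\tau)
\ \xleftarrow{\ \sim\ }\ \bigoplus_\tau\Omega(N)^{\otimes\tau}\otimes H^*(Q_\tau).
$$

In the last algebra there is one factor $\Omega(N)$ for each block, and factors are multiplied when blocks merge. The second arrow is the Künneth map.

The last construction makes sense with any CDGA in place of $\Omega(N)$, and it preserves quasi-isomorphisms. Since $N$ is formal, we may replace $\Omega(N)$ by $H^*(N)$. The result has zero differential, so **$B$ is formal**.

Let $\beta=\dim H^*(N)$. By (7), and by counting permutations according to their cycles,

$$
\dim H^*(B)\le\sum_\tau\beta^{|\tau|}\prod_{I\in\tau}(|I|-1)!=\beta(\beta+1)\cdots(\beta+s-1). \tag{8}
$$

### 6.3. The algebra $B$ is a model for $C$

Take $\alpha\otimes t\otimes g\in\mathcal O_\tau\otimes T_\tau\otimes\Lambda_\tau$. On the closed set $\mathrm{pr}^{-1}\Delta_\tau\subset C$, points in the same block have the same $N$-coordinate, so they have different complex coordinates. Hence $\mathrm{pr}^*(\alpha t)\cdot g$ is defined on a neighborhood of this closed set. It vanishes off the closed set, so it extends by zero to an element $\Phi(\alpha\otimes t\otimes g)\in A(C)$.

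The map $\Phi:B\to A(C)$ is a morphism of CDGAs. It commutes with $d$ because $g$ is closed. For $x$ and $y$ in the summands $\tau$ and $\rho$, the elements $\Phi(xy)$ and $\Phi(x)\Phi(y)$ agree near $\mathrm{pr}^{-1}\Delta_{\tau\vee\rho}$, and both vanish off that set.

The image of $H^*(\Phi)$ is a subalgebra. The discrete partition shows that it contains $\mathrm{pr}^*H^*(N^s)$. It also contains the classes

$$
\omega_{ij}=[\Phi(1\otimes t_{ij}\otimes g_{ij})]\in H^{\nu+1}(C),
$$

where $t_{ij}$ is pulled back from a Thom cocycle of the diagonal of $N^2$.

Let the point $j$ run over a small $(\nu+1)$-sphere around the point $i$. This sphere meets the locus where their $N$-coordinates agree transversally, in a circle. By the defining property of the Thom class, $\omega_{ij}$ evaluates on the sphere to $\pm\oint d\log w\ne0$. On a small sphere around any other point it evaluates to zero, because it is pulled back from the configuration space of $i$ and $j$ alone.

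Consider the Fadell–Neuwirth bundle [FN]

$$
\operatorname{Conf}_j(N\times\mathbb C)\to\operatorname{Conf}_{j-1}(N\times\mathbb C).
$$

Its fiber is $N\times\mathbb C$ with $j-1$ points removed. Since $H^*(N)$ vanishes above degree $\nu$, the cohomology of this fiber is $H^*(N)$ together with $j-1$ classes of degree $\nu+1$, dual to the small spheres around the punctures. So a basis of $H^*(N)$ and the classes $\omega_{1j},\dots,\omega_{j-1,j}$ restrict to a basis of the cohomology of each fiber.

By the Leray–Hirsch theorem and induction on $j$, the algebra $H^*(C)$ is generated by $\mathrm{pr}^*H^*(N^s)$ and the $\omega_{ij}$, and it has dimension $\beta(\beta+1)\cdots(\beta+s-1)$. Thus $H^*(\Phi)$ is surjective. By (8), it is bijective. Hence $C$ is formal.

### 6.4. The spaces of the operad

For $k\ge2$ and $m\ge1$,

$$
\mathbb R^n\setminus\mathbb R^m\cong(S^{k-1}\times\mathbb R^{m-1})\times\mathbb R^2,
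$$

and $S^{k-1}\times\mathbb R^{m-1}$ is connected, orientable and formal. So the second factor in (5) is formal. For $m\ge2$, the first factor is formal by the case $N=\mathbb R^{m-2}$. For $m=1$, it is homotopy equivalent to a finite set. A product of formal spaces of finite type is formal, so $\mathsf{CD}_{mn}(r,s)$ is formal. ∎

By Theorem A, these formality equivalences cannot be chosen compatibly with the operad structure.

## References

[A] V. I. Arnold, *The cohomology ring of the colored braid group*, Math. Notes 5 (1969), 138–140.

[FN] E. Fadell and L. Neuwirth, *Configuration spaces*, Math. Scand. 10 (1962), 111–118.

[FW] B. Fresse and T. Willwacher, *The intrinsic formality of $E_n$-operads*, J. Eur. Math. Soc. 22 (2020); arXiv:1503.08699.

[HLTV] R. Hardt, P. Lambrechts, V. Turchin and I. Volić, *Real homotopy theory of semi-algebraic sets*, Algebr. Geom. Topol. 11 (2011), 2477–2545; arXiv:0806.0476.

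[HS] S. Halperin and J. Stasheff, *Obstructions to homotopy equivalences*, Adv. Math. 32 (1979), 233–279.

[I] N. Idrissi, *Formality of a higher-codimensional Swiss-Cheese operad*, Algebr. Geom. Topol. 22 (2022), 55–111; arXiv:1809.07667.

[IV] N. Idrissi and R. V. Vieira, *Non-formality of Voronov's Swiss-Cheese operads*, Q. J. Math. 75 (2024), 63–95; arXiv:2303.16979.

[K] M. Kontsevich, *Operads and motives in deformation quantization*, Lett. Math. Phys. 48 (1999), 35–72.

[L] M. Livernet, *Non-formality of the Swiss-cheese operad*, J. Topol. 8 (2015), 1156–1166; arXiv:1404.2484.

[LV] P. Lambrechts and I. Volić, *Formality of the little $N$-disks operad*, Mem. Amer. Math. Soc. 230 (2014), no. 1079; arXiv:0808.0457.

[NA] V. Navarro Aznar, *Sur la théorie de Hodge–Deligne*, Invent. Math. 90 (1987), 11–76.

[P] D. Petersen, *Cohomology of generalized configuration spaces*, Compos. Math. 156 (2020); arXiv:1807.07293.

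[T] D. Tamarkin, *Formality of chain operad of little discs*, Lett. Math. Phys. 66 (2003), 65–72.

[W] T. Willwacher, *(Non-)formality of the extended Swiss Cheese operads*, arXiv:1706.02945.
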